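# Thermal Entanglement of Two Gravitational Cat States Has No Threshold Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the two-level description, two gravitational cat (gravcat) states in thermal equilibrium become separable above a threshold temperature. We show that the threshold disappears when all motional levels and the full Newtonian potential are kept. At every temperature, local filters acting on one copy of the thermal state produce, with arbitrarily high fidelity, a maximally entangled state of any chosen dimension. This holds for all masses and distances, and for a class of analytic traps that contains the polynomial double wells. We also find the law that replaces the threshold. For harmonic traps with smooth barriers, the negativity and the distance to the separable states both equal $\exp[-(2+o(1))\mu d^2k_BT/\hbar^2]$ at high temperature, where $\mu$ is the reduced mass and $d$ is the distance between the trap axes. The exponent depends neither on the traps nor on Newton's constant.

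---

Entanglement between masses has been proposed as evidence for the quantum nature of gravity [1–3]. A simple model of it, due to Anastopoulos and Hu [4], places two masses in parallel double wells and keeps two levels of each. Rojas and Lobo [5] computed the thermal concurrence and coherence of this model. They found that entanglement vanishes at a finite threshold temperature, while some coherence survives. Later studies have examined other correlations of the same two-qubit state [6,7].

A threshold is the usual situation. It exists in every finite-dimensional system [8], and for local spin Hamiltonians it can be bounded independently of the system size [9,10]. It also exists for harmonically coupled oscillators [11], and one appears in the Gaussian treatment of gravitating masses [12]. The closest general result in infinite dimensions is that of Merkli and Zagrodnik [13]. For a Hamiltonian $H_0+V$ with uncoupled $H_0$, they prove that the partial transpose is positive at high temperature if $\|e^{-sH_0}Ve^{sH_0}\|_2\le ae^{bs}$ for small $s\ge0$.

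Entanglement at arbitrarily high temperature is known in other settings. These include symmetry constraints [14], regions of a continuum field [15], and the Jaynes–Cummings model (see the discussion in [13]). Entangled states are also generic in infinite dimensions [16]. None of these results decides the question for two gravitating masses.

Here we decide it without truncating either the levels or the potential. We prove that there is no threshold, and we determine the exact exponential rate at which entanglement decays with temperature. Both facts come from the branch points of the Newtonian potential at imaginary separation, which the two-level and Gaussian approximations discard.

Section I describes the model and its thermal density operator. Section II introduces the entanglement quantifiers and estimates the coherence between momentum wave packets. Section III states and proves the two theorems and discusses their scope. Section IV concludes.

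## I. THE MODEL

Two distinguishable particles move along parallel axes a distance $d>0$ apart, as in [4,5]. With $r=x_1-x_2$ and $g=Gm_1m_2$, the Hamiltonian is

$$
H=H_0+U(r),\qquad H_0=\sum_{j=1}^2\Big[\frac{p_j^2}{2m_j}+V_j(x_j)\Big],\qquad U(r)=-\frac{g}{\sqrt{d^2+r^2}}. \tag{1}
$$

We write $M=m_1+m_2$ and $\mu=m_1m_2/M$. We set $\hbar=k_B=1$, fix a unit of length, and put $\beta=1/T$. Constants $c,C>0$ may depend on the parameters of $H$, but not on $\beta$ unless stated.

The Fourier transform of the interaction is

$$
\hat U(k)=\int U(r)e^{-ikr}dr=-2gK_0(d|k|). \tag{2}
$$

The Bessel function $K_0(z)$ is positive and at most $Cz^{-1/2}e^{-z}$ for all $z>0$. It is at least $cz^{-1/2}e^{-z}$ for $z\ge d$.

We consider two classes of real trapping potentials.

* **Class A.** Each $V_j$ is entire, and $V_j(x)\ge cx^2-C$ on the real axis. In every horizontal strip of the complex plane, $|V_j|$ is polynomially bounded and $\operatorname{Re}V_j$ is bounded below.
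* **Class B.** Each $V_j(x)=\frac12m_j\omega_j^2x^2+\int e^{ikx}\nu_j(dk)$, where $\omega_j>0$ and the complex measure $\nu_j$ satisfies $\int e^{a|k|}|\nu_j|(dk)<\infty$ for all $a$.

Class A contains every confining polynomial, including the quartic double well, and it contains class B. Class B contains the double wells formed by adding a Gaussian barrier or a standing wave to a harmonic trap. By trigonometric approximation, its members can match any continuous well to any accuracy on a bounded interval.

For identical symmetric wells, the two-level approximation replaces (1) by $\frac w2(\sigma_z\otimes\mathbb I+\mathbb I\otimes\sigma_z)-\Delta\,\sigma_x\otimes\sigma_x$. The concurrence obtained in [5] is positive exactly when

$$
\Delta\sinh\beta\Omega>\Omega\cosh\beta\Delta,\qquad \Omega=\sqrt{w^2+\Delta^2}, \tag{3}
$$

which fails at high temperature. We do not make this approximation.

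### Thermal Density Operator

The equilibrium state is $\rho=e^{-\beta H}/Z$, with $Z=\operatorname{Tr}e^{-\beta H}$. Comparison with a harmonic oscillator gives $Z\le C\beta^{-2}$ for $\beta\le1$.

Let $\mathcal V(x)=V_1(x_1)+V_2(x_2)+U(x_1-x_2)$. By the Feynman–Kac formula [17], the kernel of $e^{-\beta H}$ is $\mathcal K_\beta(x,y)=\gamma_\beta(x-y)F_\beta(x,y)$, where

$$
\gamma_\beta(x)=\prod_j\sqrt{\frac{m_j}{2\pi\beta}}\,e^{-m_jx_j^2/2\beta},\qquad
F_\beta(x,y)=\mathbb E\exp\Big[-\beta\int_0^1\mathcal V(X_u)\,du\Big]. \tag{4}
$$

Here $X_u=(1-u)x+uy+\sqrt\beta\,b(u)$, and $b_1,b_2$ are independent Brownian bridges with variances $u(1-u)/m_j$.

We will translate the arguments of this kernel into the complex domain, in the spirit of Combes and Thomas [18]. Equation (4) defines an analytic function when $|\operatorname{Im}(x_1-x_2)|<d$ and $|\operatorname{Im}(y_1-y_2)|<d$. The next lemma allows us to reach the boundary of this domain.

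**Lemma 1.** *Let the traps be of class A. Let $x,y\in\mathbb C^2$ have imaginary parts in a fixed bounded set. Suppose that $\operatorname{Im}(x_1-x_2)$ and $\operatorname{Im}(y_1-y_2)$ lie in $[-d,d]$ and that their product is at most zero. On this set $F_\beta$ is continuous and $|F_\beta|\le e^{C\beta}$. For $\beta\le1$ and some fixed $n_0$,*

$$
\Big|F_\beta-1+\beta\,\mathbb E\!\int_0^1\mathcal V(X_u)\,du\Big|\le C\beta^2(1+|x|+|y|)^{n_0}. \tag{5}
$$

*Proof.* For real $r$ and $|a|\le d$, factorizing $d^2+(r+ia)^2$ gives

$$
|U(r+ia)|\le g\,\big[d\max(|r|,d-|a|)\big]^{-1/2}. \tag{6}
$$

Along every path $X_u$, the imaginary part $a$ of the relative coordinate obeys $|a|\le d\max(u,1-u)$. Thus $|U|\le(g/d)\min(u,1-u)^{-1/2}$, which is integrable in $u$.

It follows that $\int_0^1\mathcal V(X_u)du$ has real part at least $-C$. Its modulus is bounded by a polynomial in $|x|$, $|y|$ and $\sup_u|b(u)|$. Continuity follows by dominated convergence. Equation (5) follows from $|e^{-z}-1+z|\le|z|^2\max(1,e^{-\operatorname{Re}z})$. ∎

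Each contour shift of $\mathcal K_\beta$ below runs along a straight line to a point covered by Lemma 1. Cauchy's theorem justifies it up to any intermediate point, and dominated convergence justifies the last step. We often use the vector

$$
\xi^*=\frac dM(m_2,-m_1),
$$

which satisfies $\xi_1^*-\xi_2^*=d$ and $m_1\xi_1^*=-m_2\xi_2^*=\mu d$.

## II. THERMAL QUANTUM CORRELATIONS

### A. Thermal Entanglement

Since the particles are no longer qubits, we replace the concurrence by two other quantifiers. The negativity $\mathcal N(\rho)$ is the trace of the negative part of the partial transpose $\rho^\Gamma$ [19]. The distance to the separable states is $\mathcal E(\rho)=\inf_\sigma\|\rho-\sigma\|_1$, with $\sigma$ separable.

We call an operator separable if it lies in the trace-norm closure of the cone generated by positive product operators. The following two lemmas adapt standard devices to our setting.

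**Lemma 2.** *For unit vectors $a,a',b,b'$ and $\lambda>0$,*

$$
\min(\mathcal N,\mathcal E)\ge\frac{2|\langle ab|\rho|a'b'\rangle|-\lambda^2\langle ab'|\rho|ab'\rangle-\lambda^{-2}\langle a'b|\rho|a'b\rangle}{(\lambda+\lambda^{-1})^2}. \tag{7}
$$

*Proof.* Take $\psi=\lambda\,a\otimes\bar b'-e^{i\theta}\lambda^{-1}a'\otimes\bar b$, where the bar denotes conjugation in the representation used for the transpose. For a suitable $\theta$, the numerator equals $-\langle\psi|\rho^\Gamma|\psi\rangle$. Also $\|\psi\|\le\lambda+\lambda^{-1}$, which proves the bound on $\mathcal N$.

The operator $(|\psi\rangle\langle\psi|)^\Gamma$ has norm at most $\|\psi\|^2$ and nonnegative expectation in separable states. This proves the bound on $\mathcal E$. ∎

For $s\in\mathbb R^2$ and a function $W$ on $\mathbb R^2$, define the *weighted shift* $Q_s[W]$ in the momentum representation by

$$
(Q_s[W]\psi)(p+s/2)=W(p)\,\psi(p-s/2).
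$$

Its norm is $\|W\|_\infty$. Its partial transpose in this representation is $Q_{(s_1,-s_2)}[W]$, which has the same norm.

**Lemma 3.** *If $L=L_1\otimes L_2$ is Hilbert–Schmidt, $W$ is bounded and measurable, and $Q=Q_s[W]$, then $L(4\|W\|_\infty+Q+Q^\dagger)L^\dagger$ is separable.*

*Proof.* First let $W$ equal $z$ on a rectangle $I_1\times I_2$ and zero elsewhere. Then $Q=zQ_1\otimes Q_2$. Here $Q_j$ is a partial isometry from the range of $\Pi_j^-$ to that of $\Pi_j^+$, and $\Pi_j^\pm$ projects onto $p_j\in I_j\pm s_j/2$.

Put $Y_1=\Pi_1^++e^{i\theta}Q_1$ and $Y_2=\Pi_2^++e^{i(\arg z-\theta)}Q_2$. The average of $|z|\,Y_1^\dagger Y_1\otimes Y_2^\dagger Y_2$ over $\theta$ is

$$
|z|(\Pi_1^++\Pi_1^-)\otimes(\Pi_2^++\Pi_2^-)+Q+Q^\dagger .
$$

For a step function $W$, add these expressions over disjoint rectangles. The first terms sum to a step function of $(p_1,p_2)$ that is at most $4\|W\|_\infty$. Its difference from $4\|W\|_\infty$ is a nonnegative combination of product projections. This proves the claim for step functions.

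A general $W$ is an almost-everywhere limit of step functions with the same bound. The corresponding shifts and their adjoints converge strongly. They therefore converge in trace norm when placed between $L$ and $L^\dagger$. ∎

### B. Quantum Coherence

The coherence that matters here is between wave packets with opposite momenta. Define

$$
\varphi_k(x)=\pi^{-1/4}e^{ikx-x^2/2},\qquad |k,l\rangle=\varphi_k\otimes\varphi_{-l},\qquad f=|0,0\rangle .
$$

The total momentum of $|k,l\rangle$ is $k-l$. Throughout this subsection the traps are of class A. We begin with the populations $D(k,l)=\langle k,l|e^{-\beta H}|k,l\rangle$.

**Lemma 4.** *For all real $k,l$ and $|\zeta|\le1$,*

$$
D(k,l)\le Ce^{C\beta}\exp\Big[\frac{2\mu d^2}{\beta}-\frac{2d}{M}(m_2k+m_1l)+\frac{2M\zeta^2}{\beta}-2\zeta(k-l)\Big]. \tag{8}
$$

*Proof.* In the integral for $D$, shift $x\to x-i\xi$ and $y\to y+i\xi$, with $\xi=\xi^*+(\zeta,\zeta)$. The plane waves contribute $e^{-2(k\xi_1-l\xi_2)}$. The modulus of $\gamma_\beta$ is multiplied by $\exp(2\sum_jm_j\xi_j^2/\beta)$, and $\sum_jm_j\xi_j^2=\mu d^2+M\zeta^2$. Lemma 1 bounds the remaining integral by $Ce^{C\beta}$. ∎

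The next lemma shows that the packets $|k,k\rangle$ become perfectly coherent with one another at large $k$, whatever the temperature. It resembles the factorization of momentum tails in Tan's relations [20].

**Lemma 5.** *Let $\alpha(k)=4\mu gK_0(dk)/k^2$. For every $t>0$ there is a vector $\Psi_t\ne0$ such that $e^{-tH}|k,k\rangle/\alpha(k)\to\Psi_t$ in norm as $k\to+\infty$.*

*Proof.* Constants in this proof may depend on $t$ and on the test function. Let $\mathcal G$ be the set of entire functions on $\mathbb C^2$ that decay faster than any power of $\operatorname{Re}x$, uniformly for bounded $\operatorname{Im}x$. It contains $f$ and is preserved by $p_j$ and $H_0$. For $h\in\mathcal G$ write $h_k=e^{ikr}h$, so that $f_k=|k,k\rangle$.

*Decay.* Lemma 1 with real $y$ shows that $\mathcal K_t(x\pm i\xi^*,\cdot)$ is a bounded continuous $L^2$-valued function of $x\in\mathbb R^2$. Shift $x$ by $i\,\mathrm{sgn}(k)\,\xi^*$ in $e^{-tH}h_k=\int h_k(x)\mathcal K_t(x,\cdot)\,dx$. Do the same for $Uh_k$, using the locally integrable bound $|r|^{-1/2}$ from (6). This gives

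$$
\|e^{-tH}h_k\|+\|e^{-tH}Uh_k\|\le Ce^{-d|k|}. \tag{9}
$$

With $\dot r=p_1/m_1-p_2/m_2$, the action of $H$ on $h_k$ gives

$$
\frac{k^2}{2\mu}e^{-tH}h_k=He^{-tH}h_k-k\,e^{-tH}(\dot rh)_k-e^{-tH}(H_0h)_k-e^{-tH}Uh_k. \tag{10}
$$

The operator $He^{-tH/2}$ is bounded. Inserting (9) on the right of (10) therefore improves the bound on $\|e^{-tH}h_k\|$ by a factor $1/|k|$, for all $t$ and $h$. Inserting the improved bound gains another such factor:

$$
\|e^{-tH}h_k\|\le Ce^{-d|k|}(1+|k|)^{-2}. \tag{11}
$$

The first three terms on the right of (10) are then $O(e^{-dk}/k)$, which is $o(|\hat U(k)|)$.

*The limit.* The last term of (10), with $h=f$, satisfies

$$
\frac{e^{-tH}Uf_k}{\hat U(k)}=\int\frac{dk'}{2\pi}\,\frac{K_0(d|k-k'|)}{K_0(dk)}\,e^{-tH}f_{k'} .
$$

For $k'\le k/2$, the ratio of Bessel functions is at most $Ce^{dk'}$, and it tends to $e^{dk'}$ as $k\to\infty$. By (11), dominated convergence applies in this region. The region $k'>k/2$ contributes at most

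$$
Ck^{1/2}\int_{k/2}^\infty|k-k'|^{-1/2}k'^{-2}dk'=O(1/k).
$$

Equations (2) and (10) now give the stated limit, with

$$
\Psi_t=\int\frac{dk'}{2\pi}\,e^{dk'}e^{-tH}f_{k'}=\int_{\mathbb R}da\,f(z_a)\,\mathcal K_t(z_a,\cdot),\qquad z_a=(a,a)+i\xi^*. \tag{12}
$$

The second form follows by shifting $x$ by $i\xi^*$ and applying Fourier inversion at $r=0$.

*The limit is nonzero.* By (12), $\Psi_t(y)$ is continuous in $y$, and

$$
\Psi_t(0)=\frac{\sqrt{m_1m_2}}{2\pi t}\,e^{\mu d^2/2t}\int da\,e^{-Ma^2/2t}f(z_a)F_t(z_a,0).
$$

As $t\to0$, the Gaussian concentrates at $a=0$, where $f(i\xi^*)\neq0$. Meanwhile $F_t$ stays bounded and tends to $1$ locally uniformly, by Lemma 1. So $\Psi_t\ne0$ for small $t$. Finally, $\Psi_{t+t'}=e^{-t'H}\Psi_t$ and $e^{-t'H}$ is injective. ∎

We also need one coherence estimate that is uniform at high temperature.

**Lemma 6.** *Let $q=2\mu d/\beta$ and $\kappa=\beta^{-3/5}$. For all sufficiently small $\beta$,*

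$$
\big|\langle q+\kappa,q+\kappa|e^{-\beta H}|q,q\rangle\big|\ge c\,\beta^{19/10}e^{-2\mu d^2/\beta-d\kappa}. \tag{13}
$$

*Proof.* Shift $x\to x-i\xi^*$ and $y\to y+i\xi^*$. Write $r_x=x_1-x_2$ and $r_y=y_1-y_2$. We have

$$
\gamma_\beta(x-y-2i\xi^*)=\gamma_\beta(x-y)\,e^{iq(r_x-r_y)+2\mu d^2/\beta},
$$

so the phases containing $q$ cancel. The matrix element becomes $e^{-2\mu d^2/\beta-d\kappa}J$, where

$$
J=\iint e^{-i\kappa r_x}f(x-i\xi^*)f(y+i\xi^*)\gamma_\beta(x-y)F_\beta(x-i\xi^*,y+i\xi^*)\,dx\,dy .
$$

Expand $F_\beta$ using (5). The remainder contributes $O(\beta^2)$ to $J$. The terms $1-\beta\,\mathbb E\int(V_1+V_2)\,du$ are entire. Shifting both $x$ and $y$ by a further $-i\xi^*$ shows that they contribute $O(e^{-d\kappa})$.

In the term linear in $U$, insert (2) and average over the bridges. This term equals

$$
J_1=\frac{\beta g}{\pi}\int_0^1du\int dk\,K_0(d|k|)\,e^{dk(1-2u)-\beta k^2u(1-u)/2\mu}\,I(k,u).
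$$

To evaluate $I$, note that $f(x\mp i\xi^*)=f(x)e^{\pm i\xi^*\cdot x+|\xi^*|^2/2}$ and that $f$ is its own Fourier transform. Parseval's identity then gives

$$
I(k,u)=e^{|\xi^*|^2}\int f(p+\eta)f(p+\eta')\,e^{-\beta\sum_jp_j^2/2m_j}\,dp,
$$

with $\eta=\xi^*+[k(1-u)-\kappa](1,-1)$ and $\eta'=\xi^*-ku\,(1,-1)$.

The integrand of $J_1$ is therefore positive, and we may restrict it to $\kappa\le k\le\kappa+1$ and $0\le u\le1/\kappa$. There $\eta$, $\eta'$, $ku$ and $\beta k^2u$ are bounded, so the integrand is at least $c\kappa^{-1/2}$. Hence $J_1\ge c\beta\kappa^{-3/2}=c\beta^{19/10}$, which dominates both error terms. ∎

## III. RESULTS AND DISCUSSION

### A. Entanglement at Every Temperature

Let $|\Phi_n\rangle=n^{-1/2}\sum_{j=1}^n|jj\rangle$. A local filter is one outcome of a local measurement. Any finite-rank operator, divided by its norm, defines one.

**Theorem 1.** *Let the traps be of class A, and fix any $m_1,m_2,d,T>0$ and any $n\ge2$. There are local filters $\mathcal A_k,\mathcal B_k:L^2(\mathbb R)\to\mathbb C^n$ such that*

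$$
\lim_{k\to\infty}\frac{(\mathcal A_k\otimes\mathcal B_k)\,\rho\,(\mathcal A_k\otimes\mathcal B_k)^\dagger}{\operatorname{Tr}\big[(\mathcal A_k\otimes\mathcal B_k)\,\rho\,(\mathcal A_k\otimes\mathcal B_k)^\dagger\big]}=|\Phi_n\rangle\langle\Phi_n| . \tag{14}
$$

*In particular, at every temperature $\rho$ has positive negativity, is distillable, and has infinite Schmidt number.*

*Proof.* Put $\sigma(k)=[e^{-dk}/\alpha(k)]^{1/2}$, which is $O(k^{5/4})$ at large $k$. Define

$$
A(k)=\sigma(k)e^{dkm_2/M},\qquad B(k)=\sigma(k)e^{dkm_1/M},
$$

so that $A(k)B(k)=1/\alpha(k)$. Choose the filters

$$
\mathcal A_k=\sum_{j=1}^nA(jk)\,|j\rangle\langle\varphi_{jk}|,\qquad
\mathcal B_k=\sum_{j=1}^nB(jk)\,|j\rangle\langle\varphi_{-jk}| .
$$

The unnormalized filtered state has matrix elements $\langle v_{jl}|v_{j'l'}\rangle/Z$, where

$$
v_{jl}=A(jk)B(lk)\,e^{-\beta H/2}|jk,lk\rangle .
$$

By Lemma 5, $v_{jj}\to\Psi_{\beta/2}\ne0$ for every $j$. For $j\ne l$, Lemma 4 with $\zeta=\mathrm{sgn}(j-l)$ gives

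$$
\|v_{jl}\|\le C_\beta\,\sigma(jk)\sigma(lk)\,e^{-k}\to0 .
$$

The matrix elements thus converge to $\delta_{jl}\delta_{j'l'}\|\Psi_{\beta/2}\|^2/Z$, which proves (14).

Local filters preserve positivity of the partial transpose, so $\mathcal N(\rho)>0$. Entangled two-qubit states are distillable [21], so $\rho$ is distillable. Filters cannot increase the Schmidt number, and a state of Schmidt number $n'$ has fidelity at most $n'/n$ with $\Phi_n$ [22]. Since $n$ is arbitrary, the Schmidt number of $\rho$ is infinite. ∎

For $n=2$, the concurrence of the filtered state tends to $1$ and its optimal CHSH value tends to $2\sqrt2$. The thermal state therefore has hidden nonlocality [23] at every temperature.

Equation (14) is an instance of quasi-distillation [24]: the fidelity tends to one while the success probability tends to zero. This is impossible for a finite-dimensional Gibbs state, because such a state has full rank (see [24,25]). There is no conflict with (3), since the filters use levels outside the lowest doublets.

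### B. The High-Temperature Law

**Theorem 2.** *For traps of class A and sufficiently small $\beta$,*

$$
\min(\mathcal N,\mathcal E)\ge c\,\beta^4\exp\big[-2\mu d^2/\beta-2d\beta^{-3/5}\big]. \tag{15}
$$

*For traps of class B the exponent is exact. Restoring units,*

$$
\lim_{T\to\infty}\frac{\ln\mathcal N(\rho)}{T}=\lim_{T\to\infty}\frac{\ln\mathcal E(\rho)}{T}=-\frac{2\mu d^2k_B}{\hbar^2}. \tag{16}
$$

*Proof of the lower bound.* In Lemma 2 take

$$
a\otimes b=|q+\kappa,q+\kappa\rangle,\qquad a'\otimes b'=|q,q\rangle,\qquad \lambda^2=e^{d\kappa(m_2-m_1)/M}.
$$

Apply Lemma 4 with $\zeta=\beta(k-l)/2M$, which is small for $|k-l|=\kappa$. It gives

$$
\lambda^2D(q+\kappa,q)+\lambda^{-2}D(q,q+\kappa)\le Ce^{-2\mu d^2/\beta-d\kappa}\,e^{-\beta\kappa^2/2M}.
$$

Since $\beta\kappa^2=\beta^{-1/5}$, this is negligible compared with (13). The bounds $(\lambda+\lambda^{-1})^2\le4e^{d\kappa}$ and $Z\le C\beta^{-2}$ then yield (15).

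*Proof of the upper bound.* We split $e^{-\beta H}$ into a separable operator and an exponentially small remainder. Factoring out the uncoupled Gibbs operator in a Dyson series follows [13]. The additional step needed here is to split each term according to its path in momentum space.

**Step 1: expansion.** Rescale the coordinates locally so that both masses equal one. Then

$$
H=H_{\rm osc}+\int_{\mathbb R^2}e^{ik\cdot x}\nu(dk),\qquad H_{\rm osc}=\tfrac12\sum_j(p_j^2+\omega_j^2x_j^2),
$$

where $\nu$ includes both the barriers and gravity. A gravitational Fourier component with original wave number $k$ now has length $|k|/\sqrt\mu$. By (2), for any fixed $0<R<d\sqrt\mu$,

$$
\Lambda=\int e^{R|k|}|\nu|(dk)<\infty .
$$

Put $L=e^{-\beta H_{\rm osc}/2}$ and $Z_0=\operatorname{Tr}L^2$, so that $Z\ge Z_0e^{-\beta\Lambda}$.

A *history* consists of $n\ge1$ times $\beta/2>\tau_1>\dots>\tau_n>-\beta/2$ and kicks $k_1,\dots,k_n\in\mathbb R^2$. Its size is $S=\sum_a|k_a|$. The Dyson series reads

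$$
e^{-\beta H}=L^2+\int\mathcal M\,d\mathfrak m,\qquad
\mathcal M=L\prod_{a=1}^n\Big(e^{\tau_aH_{\rm osc}}e^{ik_a\cdot x}e^{-\tau_aH_{\rm osc}}\Big)L .
$$

Here $d\mathfrak m=(-1)^n\prod_ad\tau_a\,\nu(dk_a)$, the integral includes the sum over $n$, and the product is ordered with $a=1$ on the left. We have

$$
\int e^{RS}|d\mathfrak m|\le e^{\beta\Lambda}-1. \tag{17}
$$

Each $\mathcal M$ is a tensor product. Hölder's inequality for Schatten norms therefore gives $\|\mathcal M^\Gamma\|_1=\|\mathcal M\|_1\le Z_0$.

Conjugation by $e^{\tau H_{\rm osc}}$ sends $x_j$ to $x_j\cosh\omega_j\tau-ip_j\sinh(\omega_j\tau)/\omega_j$. The Weyl relations then give $\mathcal M=LQ_s[e^\Theta]L$, where

$$
s_j=\sum_ak_{aj}\cosh\omega_j\tau_a,
$$

$$
\Theta(p)=\sum_j\Big[p_j\sum_ak_{aj}\frac{\sinh\omega_j\tau_a}{\omega_j}+\sum_{a<b}k_{aj}k_{bj}\frac{\sinh\omega_j(\tau_a-\tau_b)}{2\omega_j}\Big].
$$

The growth of $e^\Theta$ is only exponential in $p$, and it is absorbed by the Gaussian factors $L$.

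Let $s^0$ and $\Theta^0$ be these expressions at $\omega_j=0$. For $\beta\le1$,

$$
|s-s^0|\le C\beta^2S,\qquad |\Theta-\Theta^0|\le C\beta^3S(S+|p|). \tag{18}
$$

Define the momentum path $P(\tau)=p-s^0/2+\sum_{\tau_a<\tau}k_a$, with endpoints $P_\pm=p\pm s^0/2$. Applying the product with $\omega_j=0$ to a plane wave shows that

$$
\Theta^0(p)=\frac\beta4\big(|P_+|^2+|P_-|^2\big)-\frac12\int_{-\beta/2}^{\beta/2}|P(\tau)|^2d\tau. \tag{19}
$$

Let $u=\min_\tau|P(\tau)|$. Then $|P_\pm|\le u+S_\pm$, where $S_+$ and $S_-$ are the sizes of the kicks after and before the minimum. In particular $S_++S_-=S$ and $|p|\le u+S$.

We call a pair (history, $p$) *good* if

$$
RS+\frac{\beta u^2}{2}\le\frac{2R^2}{\beta}, \tag{20}
$$

and *bad* otherwise. Split each weight accordingly as $e^\Theta=W_{\rm good}+W_{\rm bad}$.

**Step 2: the good part is separable.** Condition (20) implies

$$
2u+S\le\frac{2R}\beta+2u-\frac{\beta u^2}{2R}\le\frac{4R}{\beta}.
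$$

Equation (19) then gives

$$
\Theta^0\le\frac\beta4\big[(u+S_+)^2+(u+S_-)^2-2u^2\big]\le\frac\beta4S(2u+S)\le RS .
$$

By (18), $\Theta\le RS+C\beta$ on the good set. So $\|W_{\rm good}\|_\infty\le2e^{RS}$ for small $\beta$.

Write $\operatorname{Re}X=(X+X^\dagger)/2$, and define

$$
\Sigma=L^2+\operatorname{Re}\int LQ_s[W_{\rm good}]L\,d\mathfrak m .
$$

By Lemma 3, the contribution of each history becomes separable once we add $2\|W_{\rm good}\|_\infty L^2|d\mathfrak m|$. By (17), the total amount needed is at most $4(e^{\beta\Lambda}-1)L^2$. For small $\beta$ the first term of $\Sigma$ supplies it. Hence $\Sigma$ is separable.

**Step 3: the bad part is small.** Fix $0<\delta<1/6$ and let $\mathcal M_{\rm bad}=LQ_s[W_{\rm bad}]L$. We claim that for small $\beta$,

$$
\|\mathcal M_{\rm bad}\|_1,\ \|\mathcal M_{\rm bad}^\Gamma\|_1\le C_\delta Z_0\,e^{RS-(2-12\delta)R^2/\beta}. \tag{21}
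$$

If $S>2R/\beta$, every $p$ is bad. Then $\mathcal M_{\rm bad}=\mathcal M$, and (21) follows from the Hölder bound.

Now let $S\le2R/\beta$, and put $\Xi=e^{(1-\delta)\beta|p|^2/4}$. The thermal momentum distribution of $H_{\rm osc}$ is Gaussian, with variances $v_j=\frac12\omega_j\coth(\beta\omega_j/2)$. Since $\beta v_j\to1$, for small $\beta$ we have

$$
\|\Xi L\|_2^2=Z_0\prod_j\big[1-(1-\delta)\beta v_j\big]^{-1/2}\le C_\delta Z_0 .
$$

Write $\mathcal M_{\rm bad}=(\Xi L)^\dagger\widetilde Q\,(\Xi L)$, where $\widetilde Q=\Xi^{-1}Q_s[W_{\rm bad}]\Xi^{-1}$ is again a weighted shift. Because $\Xi L$ is a tensor product and $\|\widetilde Q^\Gamma\|=\|\widetilde Q\|$, both norms in (21) are at most $C_\delta Z_0\|\widetilde Q\|$.

By (18) and (19), the logarithm of the weight of $\widetilde Q$ at a bad $p$ is

$$
\begin{aligned}
\Theta-\frac{(1-\delta)\beta}{4}\big(|p+s/2|^2+|p-s/2|^2\big)
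&\le-\frac{\beta u^2}2+\frac{\delta\beta}{2}(u+S)^2+C(1+\beta^2u)\\
&\le-(1-4\delta)\frac{\beta u^2}{2}+\frac{4\delta R^2}{\beta}+C_\delta\\
&\le RS-(2-12\delta)\frac{R^2}{\beta}+C_\delta .
\end{aligned}
$$

The second line uses $(u+S)^2\le2u^2+2S^2$, $S\le2R/\beta$ and $C\beta^2u\le\delta\beta u^2+C_\delta$. The third uses the failure of (20). This proves (21).

**Step 4: conclusion.** Since $e^{-\beta H}$ is Hermitian, it equals $\Sigma+\mathcal R$, with $\mathcal R=\operatorname{Re}\int\mathcal M_{\rm bad}\,d\mathfrak m$. Separability of $\Sigma$ gives

$$
\mathcal N\le\|\mathcal R^\Gamma\|_1/Z,\qquad \mathcal E\le2\|\mathcal R\|_1/Z .
$$

By (17) and (21), both quantities are at most $Ce^{-(2-12\delta)R^2/\beta}$ for small $\beta$, with $C$ depending on $\delta$ and $R$. Take $\beta\to0$, and then $\delta\to0$ and $R\to d\sqrt\mu$. Together with (15), this proves (16). ∎

### C. Discussion

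The exponent has a simple interpretation. In the proof of Lemma 6, a relative momentum $q$ makes the Euclidean path of the relative coordinate run between imaginary parts $\mp\beta q/2\mu$. Its ends reach the branch points of $U$ when $q=2\mu d/\beta$. The Boltzmann weight of this momentum is $e^{-\beta q^2/2\mu}=e^{-2\mu d^2/\beta}$.

In terms of the thermal wavelength $\lambda_T=\hbar\sqrt{2\pi/\mu k_BT}$, Eq. (16) reads

$$
\mathcal N=\exp\big[-(4\pi+o(1))\,d^2/\lambda_T^2\big].
$$

The coupling $g$ does not appear in this rate. Its sign is also irrelevant to the proofs, after replacing $\alpha$ and $J_1$ by their absolute values where needed. Both theorems therefore hold for a Coulomb interaction as well.

Equation (16) also qualifies the finding of [5] that heavier masses are more entangled. Compare two pairs in class B traps at the same distance. At sufficiently high temperature, the pair with the smaller reduced mass has the larger negativity.

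The surviving entanglement is not a practical resource for the parameters considered in [5]. For $m_1=m_2=10^{-12}\,$kg, $d=1\,\mu$m and $T=1.4\,$mK, the quantity $2\mu d^2k_BT/\hbar^2$ is about $2\times10^{18}$. For $10^{-7}\,$kg, $0.3\,$mm and $2.5\,$K, it is about $3\times10^{31}$. These figures are only indicative, because (16) is a limit at fixed $H$ and we have not estimated where it sets in.

The theorems concern nonrelativistic point masses on parallel axes in the Gibbs state of (1). For class A traps outside class B, such as the quartic double well, we have proved Theorem 1 and the lower bound (15), but not the matching upper bound.

## IV. CONCLUSIONS

The threshold temperature of two gravcats is a consequence of the two-level approximation. In the full model, the thermal state is entangled at every temperature, and local filters can bring it arbitrarily close to a maximally entangled state of any dimension. The entanglement resides in the high-momentum tail. There the interaction keeps packets with opposite momenta coherent, while packets with a large total momentum are suppressed much more strongly.

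For harmonic traps with smooth barriers, the threshold is replaced by the law $\exp[-(2+o(1))\mu d^2k_BT/\hbar^2]$. Natural next steps are to determine the prefactor, to prove the upper bound for polynomial traps, and to treat more than two masses.

## References

[1] S. Bose et al., Phys. Rev. Lett. **119**, 240401 (2017).

[2] C. Marletto and V. Vedral, Phys. Rev. Lett. **119**, 240402 (2017).

[3] T. Krisnanda, G. Y. Tham, M. Paternostro and T. Paterek, npj Quantum Inf. **6**, 12 (2020).

[4] C. Anastopoulos and B.-L. Hu, *Quantum superposition of two gravitational cat states*, arXiv:2007.06446.

[5] M. Rojas and I. P. Lobo, *Thermal quantum correlations in two gravitational cat states*, arXiv:2106.05696.

[6] A. ur Rahman, A.-X. Liu, S. Haddadi and C.-F. Qiao, *Gravitational cat states as a resource for quantum information processing*, arXiv:2308.12536.

[7] M. Mansour and M. Oumennana, *Quantum correlations and basis-independent coherence distribution in two gravitational cat states*, arXiv:2608.13493.

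[8] B. V. Fine, F. Mintert and A. Buchleitner, *Equilibrium entanglement vanishes at finite temperature*, arXiv:cond-mat/0505739.

[9] A. Bakshi, A. Liu, A. Moitra and E. Tang, *High-temperature Gibbs states are unentangled and efficiently preparable*, arXiv:2403.16850.

[10] B. T. Kiani, *Sharp universal death of entanglement threshold for Pauli Hamiltonians*, arXiv:2609.30149.

[11] J. Anders and A. Winter, *Entanglement and separability of quantum harmonic oscillator systems at finite temperature*, arXiv:0705.3026.

[12] J. Tokarska and A. Dragan, *Gravitationally induced entanglement between particles in harmonic traps: limits for Gaussian states*, arXiv:2512.24312.

[13] M. Merkli and M. Zagrodnik, *Stability of PPT in equilibrium states*, arXiv:2505.06882.

[14] A.-R. Negari, L. A. Lessa and S. Sahu, *Symmetry enforces entanglement at high temperatures*, arXiv:2508.20166.

[15] H. Narnhofer, *Separability for lattice systems at high temperature*, arXiv:quant-ph/0412152.

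[16] R. Clifton and H. Halvorson, Phys. Rev. A **61**, 012108 (2000).

[17] B. Simon, *Functional Integration and Quantum Physics* (Academic Press, 1979).

[18] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[19] G. Vidal and R. F. Werner, Phys. Rev. A **65**, 032314 (2002).

[20] S. Tan, Ann. Phys. **323**, 2952 (2008).

[21] M. Horodecki, P. Horodecki and R. Horodecki, Phys. Rev. Lett. **78**, 574 (1997).

[22] B. M. Terhal and P. Horodecki, Phys. Rev. A **61**, 040301(R) (2000).

[23] S. Popescu, Phys. Rev. Lett. **74**, 2619 (1995).

[24] P. Horodecki, M. Horodecki and R. Horodecki, *General teleportation channel, singlet fraction and quasi-distillation*, arXiv:quant-ph/9807091.

[25] A. Kent, Phys. Rev. Lett. **81**, 2839 (1998).
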